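\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\def\xist{\xi_{\mathrm{std}}}
\def\Dcal{\mathcal D}
\def\Gcal{\mathcal G}

\title{Transverse Two-Bridge Knots Are Not Universal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no transverse two-bridge knot in the standard contact 3-sphere is universal for contact 3-manifolds, although every hyperbolic two-bridge knot is universal in the topological sense. More precisely, a contact branched cover along such a knot either has zero simplicial volume or has an overtwisted finite cover. The proof uses a sequence of bypasses along a bridge sphere.
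\end{abstract}

\maketitle

\section{Introduction}

A link in $S^3$ is \emph{topologically universal} if every closed, connected, orientable 3-manifold is a cover of $S^3$ branched along it. Thurston \cite{Th} found the first such link. The classical examples come from the following theorem of Hilden, Lozano and Montesinos \cite{HLM}.

\begin{theorem}\label{thm:HLM}
A two-bridge knot is topologically universal if and only if it is hyperbolic.
\end{theorem}

If a link is transverse to the standard contact structure $\xist$, then every cover branched along it inherits a contact structure \cite{Go}. Giroux \cite{Gi} showed that every closed contact 3-manifold arises in this way. A transverse link is \emph{universal} if every closed, connected contact 3-manifold is a branched cover along that one link. Casals and Etnyre \cite{CE} constructed a universal transverse link, and Rodr\'iguez-Viorato \cite{RV} constructed a universal transverse knot.

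This leaves the question of whether the classical universal knots have universal transverse representatives; see \cite{Ca,Za}. Casey \cite{Ca} ruled out the figure-eight knot by showing that its branched covers are overtwisted. Zapata \cite{Za} extended her method to an infinite family of twist knots. He also showed that the other twist knots have tight branched covers, so the method cannot decide them. We answer the question for all two-bridge knots and all of their transverse representatives. Write $\|M\|$ for the simplicial volume of $M$.

\begin{theorem}\label{thm:main}
Let $K$ be a transverse two-bridge knot in $(S^3,\xist)$.
\begin{itemize}
\item[(a)] If $(M,\xi)$ is a contact branched cover along $K$ and $\|M\|>0$, then some finite unbranched cover of $(M,\xi)$ is overtwisted.
\item[(b)] $K$ is not universal.
\end{itemize}
\end{theorem}

The branched covers are not assumed to be regular, and they may be unramified along some components of the preimage of $K$.

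The proof sweeps out $S^3$ by convex spheres that meet $K$ in four points. The dividing curve changes by finitely many bypasses, and each non-trivial bypass determines a curve on the four-punctured sphere. If a branched cover is tight, then each component of the complement of the preimage of such a curve contains exactly two points over $K$. We call a curve with this property \emph{balanced}.

Balance alone excludes little, since it holds in every cyclic branched cover. However, a finite unbranched cover of $M$ is again a branched cover along $K$. If all of these are tight, then the curves remain balanced in the universal cover of $M$. This gives an open cover of $M$ by amenable sets with multiplicity at most three, and so $\|M\|=0$.

The overtwisted discs are found using bypass rotation and pinwheels. Both tools are due to Honda, Kazez and Mati\'c \cite{HKM}, who also use finite covers to expose pinwheels. Describing a two-bridge knot by a sequence of neighboring slopes on level spheres goes back to Hatcher and Thurston \cite{HT}. No classification of transverse knots is used.

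Section~\ref{sec:covers} reviews contact branched covers. Section~\ref{sec:bypasses} reviews bypasses and gives a criterion for overtwistedness. Section~\ref{sec:bridge} describes the sweepout. Section~\ref{sec:balanced} introduces balanced curves, and its main result, Proposition~\ref{prop:sequence}, contains all the contact geometry that is needed for part (a). Section~\ref{sec:main} proves the main theorem.

\section{Contact Branched Covers}\label{sec:covers}

All 3-manifolds are oriented, and all contact structures are positive and cooriented. For background on convex surfaces, see \cite{Ge,Ho1}. The dividing set of a convex surface is denoted by $\Gamma$, and the closures of the positive and negative regions by $R_+$ and $R_-$.

A \emph{branched cover along} a knot $K$ is a map $p:M\to S^3$, with $M$ closed and connected, that is a finite cover over $S^3\setminus K$ and has the form $(w,t)\mapsto(w^k,t)$ near each point of $p^{-1}(K)$. Here $w\in\mathbb C$, and the integer $k\ge1$ may depend on the component of $p^{-1}(K)$.

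Let $d$ be the degree of $p$. The restriction $p^{-1}(K)\to K$ is a covering map and $K$ is connected. Hence there is a number $m$ such that
\begin{equation}\label{eq:count}
|p^{-1}(x)|=m\qquad\text{for every }x\in K.
\end{equation}
If $m=d$, then $p$ is an unbranched cover of $S^3$, and so $d=1$.

From now on, $K$ is a transverse knot in $(S^3,\xist)$.

\begin{lemma}\label{lem:tube}
The knot $K$ has a neighborhood $U\times S^1$, with $U$ a disc, in which $\xist$ is invariant under rotation of $S^1$ and $K=\{u_0\}\times S^1$. The dividing set of $U$ is one arc. Moreover, $u_0$ is in the interior of a disc $D\subset\operatorname{int}U$ whose boundary is Legendrian and crosses this arc twice.
\end{lemma}

\begin{proof}
Every transverse knot is the positive push-off of a Legendrian knot \cite{EH}. A standard neighborhood of the latter has contact structure $\ker(dz-y\,d\theta)$, and the push-off is the circle $(y,z)=(-\epsilon,0)$. A meridian disc is convex with respect to $\partial_\theta$ and has dividing arc $y=0$. Choose a circle in this disc that encloses $(-\epsilon,0)$ and crosses the arc twice. By the Legendrian realization principle \cite{Ho1}, it becomes Legendrian after an isotopy of the disc through discs transverse to $\partial_\theta$. Rotating the new disc gives the required product structure.
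\end{proof}

Near $K$ there is a contact form $d\theta+\eta$, where $\eta$ is a 1-form on $U$ with $d\eta>0$. Its pullback to $M$ fails to be a contact form only along $p^{-1}(K)$. This is corrected by adding $\epsilon h(r)r^2d\varphi$, where $w=re^{i\varphi}$, the function $h$ is a cut-off equal to $1$ near $0$, and $\epsilon>0$ is small. The resulting contact structure $\xi$ on $M$ is well defined up to isotopy \cite{Go,ON}, and $(M,\xi)$ is the \emph{contact branched cover}. We say that $p$ is \emph{tight} if $\xi$ is tight.

Two properties of this construction are used below. First, $\partial_\theta$ lifts to a contact vector field. Second, if $M'\to M$ is a connected finite unbranched cover, then the composition $M'\to S^3$ is a branched cover along $K$, and its contact structure is the pullback of $\xi$.

\section{Bypasses}\label{sec:bypasses}

Let $\Sigma$ be a closed, connected convex surface in a contact manifold $M$. An \emph{attaching arc} is an embedded arc $\delta\subset\Sigma$ that is transverse to $\Gamma$ and meets it in both endpoints and in one interior point $C$, called the \emph{center}. Write $\delta=\alpha\cup\beta$, where $\alpha\subset R_+$ runs from $C$ to the endpoint $A$, and $\beta\subset R_-$ runs from $C$ to the endpoint $B$.

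Attaching a bypass along $\delta$ produces a contact structure on $\Sigma\times[0,1]$, called a \emph{bypass layer} \cite[Section 3.4]{Ho1}. All bypasses in this paper are attached on the positive side of $\Sigma$. The layer is invariant in the $[0,1]$-direction outside a small neighborhood of $\delta$.

This neighborhood has coordinates $(x,y)$ in which $\Gamma$ consists of the lines $x=-1,0,1$, the two halves of $\delta$ are $\alpha=[-1,0]\times\{0\}$ and $\beta=[0,1]\times\{0\}$, and the new dividing set is obtained as follows. Cut the three lines along $y=0$, and then
\begin{itemize}
\item join the lower halves of $x=-1$ and $x=0$ to each other,
\item join the upper halves of $x=0$ and $x=1$ to each other, and
\item join the upper half of $x=-1$ to the lower half of $x=1$.
\end{itemize}
Thus the part of $R_+$ below $\alpha$ and the part of $R_-$ above $\beta$ are capped off.

\begin{definition}
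The lower side of $\alpha$ and the upper side of $\beta$ are their \emph{closed sides}. The other two sides are \emph{open}.
\end{definition}

The picture is symmetric under rotation by $\pi$. Therefore each statement below remains true when the roles of $R_+$ and $R_-$ are exchanged.

The arc $\delta$ is \emph{trivial} if $\alpha$ cuts off a disc of $R_+$ on its open side that does not contain $B$, or if $\beta$ cuts off a disc of $R_-$ on its open side that does not contain $A$. In this case the dividing set changes only by an isotopy, which is supported near the union of $\delta$ and that disc.

A finite set $\Dcal$ of disjoint attaching arcs is \emph{realized} in $M$ if the result of attaching bypasses along all of them embeds in $M$ as a one-sided neighborhood of $\Sigma$. We use the following standard facts; see \cite{Ho1,Ho2} and the summary in \cite[Section 2]{HoT}.

\begin{itemize}
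\item[(F1)] (Giroux's criterion.) If $\Gamma$ is disconnected and one of its components bounds a disc in $\Sigma$, then $M$ is overtwisted.
\item[(F2)] Bypass attachments along disjoint arcs commute. In particular, a subset of a realized set is realized.
\item[(F3)] A trivial arc is realized in every invariant neighborhood of $\Sigma$.
\item[(F4)] Let $F$ be a compact surface. Suppose that a contact structure on $F\times[0,1]$ is invariant in the $[0,1]$-direction near the boundary, and that $F\times\{0\}$ and $F\times\{1\}$ have Legendrian boundary. Then it is a finite stack of bypass layers with attaching arcs in the interior of $F$, together with layers in which the dividing set moves by an isotopy.
\end{itemize}

The next lemma is the bypass rotation lemma of \cite{HKM}. We include the proof in order to record which side is used.

\begin{lemma}\label{lem:rotation}
Suppose that $\Dcal$ is realized in $M$ and that $\delta=\alpha\cup\beta\in\Dcal$. Let $\delta'=\alpha'\cup\beta'$ be an attaching arc disjoint from every arc of $\Dcal$, where $\alpha'$ is a sufficiently close parallel copy of $\alpha$ on the closed side of $\alpha$. Then $(\Dcal\setminus\{\delta\})\cup\{\delta'\}$ is realized in $M$.
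\end{lemma}

\begin{proof}
Attach the bypasses along $\Dcal$. This caps off the thin rectangle between $\alpha$ and $\alpha'$, and turns it into a disc of $R_+$ cut off by $\alpha'$. The disc lies on the open side of $\alpha'$, and it does not contain the far endpoint of $\beta'$. Hence $\delta'$ is trivial on the new surface. By (F3), the set $\Dcal\cup\{\delta'\}$ is realized. Now apply (F2).
\end{proof}

\begin{lemma}\label{lem:wheel}
Suppose that the disjoint arcs $\delta_j=\alpha_j\cup\beta_j$, for $1\le j\le k$, form a set realized in $M$. Let $\Pi\subset R_+$ be an embedded disc whose boundary consists of $\alpha_1,\dots,\alpha_k$ and $k$ segments of $\Gamma$, and which lies on the closed side of each $\alpha_j$. Suppose there are disjoint properly embedded arcs $\beta_1',\dots,\beta_k'$ in $R_-$ such that
\begin{itemize}
\item[(1)] each $\beta_j'$ is disjoint from $\delta_1\cup\dots\cup\delta_k$,
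\item[(2)] $\beta_j'$ starts at a point of $\Gamma\cap\Pi$ next to the center of $\delta_j$, and
\item[(3)] $\beta_j'$ ends at a point of $\Gamma\setminus\Pi$.
\end{itemize}
Then $M$ is overtwisted.
\end{lemma}

\begin{proof}
Let $\alpha_j'\subset\Pi$ be a close parallel copy of $\alpha_j$ that starts where $\beta_j'$ starts, and set $\delta_j'=\alpha_j'\cup\beta_j'$. The $2k$ arcs $\delta_j$ and $\delta_j'$ are pairwise disjoint. Applying Lemma~\ref{lem:rotation} once for each $j$ shows that $\{\delta_1',\dots,\delta_k'\}$ is realized.

Let $\Pi'$ be obtained from $\Pi$ by removing the rectangles between $\alpha_j$ and $\alpha_j'$. It lies on the closed side of each $\alpha_j'$, and by (3) it contains the far endpoint of no $\beta_j'$. In the language of \cite{HKM}, it is a pinwheel. Attaching the bypasses along the $\delta_j'$ caps off every side $\alpha_j'$ of $\Pi'$ and leaves the rest of its boundary unchanged. Thus $\Pi'$ becomes a disc component of the new positive region. The new dividing set has other components, since it also contains the arcs produced by the second and third joins in each local picture. The result follows from (F1).
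\end{proof}

\section{Two-Bridge Knots}\label{sec:bridge}

For the rest of the paper, $K$ is a transverse two-bridge knot. Let $S$ be a 2-sphere and let $X\subset S$ be a set of four \emph{marked points}. A \emph{curve} means a simple closed curve in $S\setminus X$ with two marked points on each side.

\begin{definition}
Two curves are \emph{neighbors} if, after an isotopy in $S\setminus X$, they cross in exactly two points and each of the four complementary discs contains one marked point.
\end{definition}

\begin{proposition}\label{prop:sweep}
There is a decomposition $S^3=H_0\cup(S\times[0,1])\cup H_1$, where $H_0$ and $H_1$ are balls with convex boundary, with the following properties.
\begin{itemize}
\item[(1)] $K$ meets $S\times[0,1]$ in $X\times[0,1]$. Near these four arcs the vertical vector field is a constant non-zero multiple of $\partial_\theta$. On every level two marked points, forming a set $X_+$, are positive, and the other two, forming $X_-$, are negative.
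\item[(2)] Each $H_j$ contains a properly embedded disc $\Delta_j$, disjoint from $K$, that cuts it into two balls, each meeting $K$ in one unknotted arc. The curve $\partial\Delta_j$ is a neighbor of the dividing curve of $\partial H_j$.
\item[(3)] $S\times[0,1]$ is a finite stack of bypass layers with attaching arcs in $S\setminus X$, together with layers in which the dividing curve moves by an isotopy in $S\setminus X$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose a smooth bridge sphere for $K$. Each of the two balls that it bounds is a regular neighborhood of two subarcs of $K$ joined by an arc, called a tunnel. The subarcs may be taken as short as we like.

Use the neighborhood $U\times S^1$ of Lemma~\ref{lem:tube}, and let $I_1,\dots,I_4\subset S^1$ be disjoint intervals corresponding to the four subarcs. Round the corners of each $U\times I_k$ and make its boundary convex, without changing it near $D\times\partial I_k$. The result is a tight ball, so its boundary has one dividing curve. The knot enters this ball through the negative region and leaves through the positive region.

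Isotope each tunnel to a Legendrian arc that is disjoint from $D\times S^1$ and has its endpoints on the dividing curves of the two corresponding balls. Join these balls by a standard contact 1-handle around the arc. This gives $H_0$ and $H_1$. Let $\Delta_j$ be the cocore of the handle in $H_j$. Its boundary crosses the dividing curve twice, and this proves (2).

The pair $(H_j,H_j\cap K)$ is smoothly isotopic to the original bridge ball with its two arcs. Hence the region between $H_0$ and $H_1$ is a product $S\times[0,1]$ in which $K$ is vertical. It meets $D\times S^1$ in four tubes, and we choose the product structure to extend that of the tubes. The sign of a marked point records whether $K$ runs upward or downward there. This proves (1).

Removing the interiors of the tubes leaves $F\times[0,1]$, where $F$ is a four-holed sphere with Legendrian boundary, and the contact structure is invariant near $\partial F\times[0,1]$. Applying (F4) and replacing the tubes proves (3).
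\end{proof}

Since $\xist$ is tight, every convex level has a single dividing curve, and this curve separates $X_+$ from $X_-$.

\section{Balanced Curves}\label{sec:balanced}

Let $p:M\to S^3$ be a branched cover along $K$. The product structure in Proposition~\ref{prop:sweep} identifies the preimages of all the levels with one surface $p^{-1}(S)$. The map $\pi_1(S\setminus X)\to\pi_1(S^3\setminus K)$ is surjective, so this surface is connected. The same is true when $M$ is replaced by any connected unbranched cover of $M$, finite or not, and the following definition is also used in that case.

\begin{definition}
A curve $c$ is \emph{balanced} for $p$ if each component of $p^{-1}(S\setminus c)$ contains exactly two points of $p^{-1}(X)$.
\end{definition}

Such a component maps onto one side of $c$, so it then contains one point over each of the two marked points on that side.

\begin{lemma}\label{lem:caps}
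The curves $\partial\Delta_0$ and $\partial\Delta_1$ are balanced for every branched cover along $K$.
\end{lemma}

\begin{proof}
Let $H$ be one of the two balls into which $\Delta_j$ cuts $H_j$. A component of $p^{-1}(H)$ is a cyclic cover of $H$ branched along an unknotted arc. It is therefore a ball that contains one arc over $K$. It meets $p^{-1}(S)$ in its boundary sphere with some disjoint lifts of $\Delta_j$ removed. This surface is connected and contains two points over $X$.
\end{proof}

Now consider one of the bypass layers in Proposition~\ref{prop:sweep}, with attaching arc $\delta=\alpha\cup\beta$. The regions $R_\pm$ of its bottom level are discs, each containing two marked points. The arc $\alpha$ cuts $R_+$ into a disc $O$ on its closed side and a disc $P$ on its open side. The arc $\beta$ cuts $R_-$ into a disc $T$ on its closed side and a disc $Q$ on its open side.

The endpoint $B$ lies in $\partial O$, since otherwise the bypass would turn $\partial O$ into a second dividing curve, contrary to (F1). Thus, traveling along $\Gamma$ from $C$ in the downward direction of the local picture, one meets $B$, then $A$, and then returns to $C$. Denote these three segments of $\Gamma$ by $[C,B]$, $[B,A]$ and $[A,C]$. Then
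\begin{equation}\label{eq:four}
\begin{aligned}
O\cap\Gamma&=[C,B]\cup[B,A], &\qquad Q\cap\Gamma&=[C,B],\\
T\cap\Gamma&=[B,A]\cup[A,C], & P\cap\Gamma&=[A,C].
\end{aligned}
\end{equation}
In particular, $O\cup Q$ and $P\cup T$ are discs with common boundary
$$c=\alpha\cup\beta\cup[B,A].$$

\begin{lemma}\label{lem:capture}
Suppose that $p$ is tight and that $O$ contains at most one marked point. Then for each component $\Pi$ of $p^{-1}(O)$ there is a component of $p^{-1}(Q)$ that meets $\Pi$ and meets no other component of $p^{-1}(O)$. The same holds with $(T,P)$ in place of $(O,Q)$.
\end{lemma}

\begin{proof}
The layer is invariant outside a disc neighborhood of $\delta$ that misses $X$, and the vertical vector field near $X$ lifts to a contact vector field. Hence $p^{-1}(S)$ is convex with dividing set $p^{-1}(\Gamma)$, and the preimage of the layer is the result of attaching bypasses along the $d$ lifts of $\delta$. So these lifts form a set realized in $M$.

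The surface $\Pi$ is a connected finite cover of a disc, branched over at most one point, so it is a disc. Let $\delta_j=\alpha_j\cup\beta_j$, for $1\le j\le k$, be the lifts of $\delta$ with $\alpha_j\subset\partial\Pi$. Then $\Pi$ lies on the closed side of each $\alpha_j$.

Set $J=[C,B]=O\cap Q$. Each lift of $J$ lies in the boundary of one component of $p^{-1}(O)$ and of one component of $p^{-1}(Q)$. Let $C_j'$ be a point next to the center of $\delta_j$, on the lift of $J$ that starts there. Then $C_j'\in\partial\Pi$.

Suppose the conclusion fails for $\Pi$. Let $Q'$ be a component of $p^{-1}(Q)$ that meets $\Pi$. It meets another component of $p^{-1}(O)$, so $\partial Q'$ contains a lift $J'$ of $J$ that is disjoint from $\Pi$. There are disjoint properly embedded arcs in $Q'$ that join those points $C_j'$ lying in $\partial Q'$ to interior points of $J'$. To find them, take a tree in the connected surface $Q'$ that joins these points to $J'$, and draw the arcs in a disc neighborhood of the tree.

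Doing this for every $Q'$ gives an arc $\beta_j'$ starting at each $C_j'$. These arcs are disjoint from the $\beta_j$, which lie in the boundary of $p^{-1}(Q)$, and also from the $\alpha_j$. They end outside $\Pi$. By Lemma~\ref{lem:wheel}, $M$ is overtwisted, which is a contradiction. The statement for $(T,P)$ follows by symmetry.
\end{proof}

\begin{proposition}\label{prop:sequence}
Suppose that $K$ has a tight branched cover of degree greater than one. Then there is a sequence of curves
$$c_0,\ \Gamma_0,\ c_1,\ \Gamma_1,\ \dots,\ c_N,\ \Gamma_N,\ c_{N+1}$$
with $N\ge0$ such that
\begin{itemize}
\item[(1)] $c_0=\partial\Delta_0$ and $c_{N+1}=\partial\Delta_1$,
\item[(2)] each $\Gamma_i$ separates $X_+$ from $X_-$ and is a neighbor of both $c_i$ and $c_{i+1}$, and
\item[(3)] each $c_i$ is balanced for every tight branched cover along $K$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider one bypass layer, with the notation above. If $P$ or $Q$ contains no marked point, then by \eqref{eq:four} that disc shows that $\delta$ is trivial, and the dividing curve changes only by an isotopy in $S\setminus X$.

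Call the layer \emph{essential} if both $P$ and $Q$ contain a marked point. Then $O$ and $T$ each contain at most one, so Lemma~\ref{lem:capture} applies. For each tight $p$, it gives an injection
\begin{equation}\label{eq:injection}
\{\text{components of }p^{-1}(O)\}\longrightarrow\{\text{components of }p^{-1}(Q)\}.
\end{equation}

Suppose that $O$ contains no marked point, and take $p$ tight with $d>1$. Then $p^{-1}(O)$ has $d$ components. Hence so does $p^{-1}(Q)$, and a marked point in $Q$ has $d$ preimages. This gives $m=d$ in \eqref{eq:count}, which is impossible. The same argument applies to $T$. Therefore each of $O,P,Q,T$ contains exactly one marked point, and $c$ is a neighbor of the bottom dividing curve.

Now let $p$ be any tight branched cover. A connected cover of a disc branched over one point has a single point over it. So, by \eqref{eq:count}, both sets in \eqref{eq:injection} have $m$ elements, and the injection is a bijection. It follows that each component of $p^{-1}(Q)$ meets only the component of $p^{-1}(O)$ that corresponds to it. Thus each component of $p^{-1}(O\cup Q)$ is the union of one component of $p^{-1}(O)$ and one of $p^{-1}(Q)$, and contains two points over $X$. The same holds for $P\cup T$, so $c$ is balanced for $p$.

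Next we check that $c$ is also a neighbor of the top dividing curve. The bypass is supported in an annular neighborhood of $c$ that misses $X$. Each of the two discs outside this annulus contains one arc of the dividing curve, which separates the two marked points there. Inside the annulus the top dividing curve consists of two arcs. Since it is connected, both arcs run from one side of the annulus to the other. This proves the claim.

Let $c_1,\dots,c_N$ be the curves of the essential layers, in order. Let $\Gamma_0$ be the dividing curve of $\partial H_0$, and let $\Gamma_i$ be the dividing curve at the top of the $i$th essential layer. The other layers do not change the isotopy class of the dividing curve in $S\setminus X$. The statements about $c_0$ and $c_{N+1}$ follow from Proposition~\ref{prop:sweep}(2) and Lemma~\ref{lem:caps}.
\end{proof}

\section{Main Theorem}\label{sec:main}

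Two results from outside contact geometry are needed. The first is that the fundamental group of a closed 3-manifold is residually finite. This follows from \cite{He} and geometrization; see \cite{AFW}. For the second, a connected open subset of $M$ is \emph{amenable} if its fundamental group has amenable image in $\pi_1(M)$. Gromov's vanishing theorem \cite[Section 3.1]{Gr} gives the following.

\begin{theorem}\label{thm:vanishing}
If a closed, connected, oriented $n$-manifold $M$ has a cover by amenable open sets such that each point lies in at most $n$ of them, then $\|M\|=0$.
\end{theorem}

The next proposition is purely topological.

\begin{proposition}\label{prop:volume}
Let $c_0,\Gamma_0,\dots,\Gamma_N,c_{N+1}$ satisfy conditions (1) and (2) of Proposition~\ref{prop:sequence}. Let $p:M\to S^3$ be a branched cover along $K$. Suppose that, for every connected finite unbranched cover $M'\to M$, each $c_j$ is balanced for the composition $M'\to S^3$. Then $\|M\|=0$.
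\end{proposition}

\begin{proof}
Write $G=\pi_1(M)$ and let $Z$ be its center. Let $\widetilde M$ be the universal cover of $M$ and let $q:\widetilde M\to S^3$ be the composition. Set $V=q^{-1}(X)\subset q^{-1}(S)$. The group $G$ acts freely on $V$ with finitely many orbits.

\medskip
\noindent\textbf{Claim 1:} Each $c_j$ is balanced for $q$.
\smallskip

Suppose that distinct points $v,v'\in V$ lie over the same marked point and in the same component of $q^{-1}(S\setminus c_j)$. Since $c_j$ is balanced for $p$, they have the same image in $M$. Hence $v'=gv$ for some $g\ne1$ in $G$. Choose a subgroup $G'$ of finite index that does not contain $g$. The images of $v$ and $v'$ in $M'=\widetilde M/G'$ are distinct, lie over the same marked point, and lie in the same component of the preimage of $S\setminus c_j$. This contradicts the hypothesis and proves the claim.

\medskip
Define $\psi_j:V\to V$ to be the involution that exchanges the two points of $V$ in each component of $q^{-1}(S\setminus c_j)$. It commutes with the action of $G$. By condition (2), it exchanges $q^{-1}(X_+)$ and $q^{-1}(X_-)$.

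Give $S$ a flat metric with cone angle $\pi$ at each marked point, and isotope all the curves $c_j$ and $\Gamma_i$ to closed geodesics. Let $e_i^\pm$ be the straight arc that joins the two points of $X_\pm$ and is disjoint from $\Gamma_i$. Then $S\setminus\Gamma_i$ deformation retracts onto $e_i^+\cup e_i^-$, and each of these two arcs crosses each of $c_i$ and $c_{i+1}$ exactly once. The set
$$E_i=q^{-1}(e_i^+\cup e_i^-)$$
is a graph with vertex set $V$, possibly with multiple edges. Let $\Gcal_i$ be the simple graph obtained from it by identifying edges that have the same endpoints.

\medskip
\noindent\textbf{Claim 2:} The graph $\Gcal=\Gcal_i$ does not depend on $i$. It has two components, with vertex sets $q^{-1}(X_+)$ and $q^{-1}(X_-)$, and each $\psi_j$ is an automorphism of $\Gcal$.
\smallskip

Let $j=i$ or $j=i+1$, and let $v,v'\in V$ have the same sign. We show that $v$ and $v'$ are adjacent in $\Gcal_i$ if and only if the components of $q^{-1}(S\setminus c_j)$ containing them lie on the two sides of some component of $q^{-1}(c_j)$.

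An edge of $E_i$ crosses $q^{-1}(c_j)$ exactly once, which gives one direction. Conversely, each component of $q^{-1}(c_j)$ covers $c_j$, so it is crossed by a lift of $e_i^+$ and by a lift of $e_i^-$. The endpoints of such a lift lie in the two adjoining components of $q^{-1}(S\setminus c_j)$. By Claim 1, each of these components contains only one point of $V$ of each sign. This gives the other direction.

Thus $\Gcal_i$ is determined by either one of $c_i$ and $c_{i+1}$, so $\Gcal_{i-1}=\Gcal_i$. The description also shows that $\Gcal$ consists of two copies of the adjacency graph of the components of $q^{-1}(S\setminus c_j)$, and that $\psi_j$ exchanges these copies. The adjacency graph is connected because $q^{-1}(S)$ is connected. This proves the claim.

\medskip
Let $\Phi$ be the group of automorphisms of $\Gcal$ generated by $\psi_0,\dots,\psi_{N+1}$. It commutes with $G$, so $G$ acts on the set of orbits $V/\Phi$.

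\medskip
\noindent\textbf{Claim 3:} The stabilizer in $G$ of each orbit $\Phi v$ is virtually abelian.
\smallskip

The group $G$ acts freely on $V$. It does not invert any edge of $\Gcal$, because the endpoints of an edge lie over different marked points. Hence each of the two components of $\Gcal$ is a connected regular cover of a finite graph, with deck group $G$.

The group $\Phi$ acts on the finite graph $\Gcal/G$. Let $\Phi_0$ be the subgroup that fixes all of its vertices and edges. This subgroup has finite index in $\Phi$. An element of $\Phi_0$ restricts to a deck transformation on each component of $\Gcal$, so it agrees there with an element of $G$. That element is central, since $\Phi$ commutes with $G$. Therefore $\Phi_0w\subset Zw$ for every $w\in V$.

The orbit $\Phi v$ is a finite union of $\Phi_0$-orbits, so it is contained in finitely many $Z$-orbits. If $g$ stabilizes $\Phi v$, then $gv$ lies in one of them. Since $G$ acts freely, the stabilizer is contained in finitely many cosets of $Z$. This proves the claim.

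\medskip
Let $Y$ be the simple graph with vertex set $V/\Phi$ in which two distinct orbits are joined if they contain adjacent vertices of $\Gcal$. Then $G$ acts on $Y$, and by Claim 3 the stabilizers of vertices and of edges are virtually abelian. There is an equivariant map $u_i:E_i\to Y$ that sends each vertex to its orbit, and sends each edge linearly onto an edge or to a vertex.

Choose $0<t_0<\dots<t_N<1$. The curves $\Gamma_i\times\{t_i\}$ form a link $L\subset S^3\setminus K$.

\medskip
\noindent\textbf{Claim 4:} There is a continuous $G$-equivariant map $f:\widetilde M\setminus q^{-1}(L)\to Y$.
\smallskip

The spheres $S\times\{t_i\}$ cut $S^3$ into pieces $W_0,\dots,W_{N+1}$, where $W_0\supset H_0$ and $W_{N+1}\supset H_1$. For $1\le j\le N$, let $F_j\subset W_j$ be the annulus $c_j\times[t_{j-1},t_j]$. Let $F_0\subset W_0$ and $F_{N+1}\subset W_{N+1}$ be the discs obtained by extending $\Delta_0$ and $\Delta_1$ vertically.

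The components of $q^{-1}(W_j\setminus F_j)$ correspond bijectively to the components of $q^{-1}(S\setminus c_j)$. This is clear for $1\le j\le N$, and for the two balls it follows as in the proof of Lemma~\ref{lem:caps}. Such a component determines a pair $\{v,\psi_jv\}$, and so it determines the vertex $\Phi v$ of $Y$. By the proof of Claim 2, adjoining components determine vertices that are equal or adjacent.

Choose a two-sided collar of $F_j$ that misses $K$. Define $f_j:q^{-1}(W_j)\to Y$ by sending each component of the complement of the lifted collar to its vertex, and by extending linearly across the collar lines. This map is equivariant.

It remains to compare $f_i$ and $f_{i+1}$ on the surface $q^{-1}((S\setminus\Gamma_i)\times\{t_i\})$. This surface deformation retracts equivariantly onto $E_i$. Each edge of $E_i$ crosses each of the two collars once, so the restrictions of $f_i$ and $f_{i+1}$ to $E_i$ both agree with $u_i$, up to reparametrizing the edges. Hence $f_i$ and $f_{i+1}$ are equivariantly homotopic on this surface. Inserting these homotopies in collars of the surfaces in $\widetilde M\setminus q^{-1}(L)$ joins the maps $f_j$ into a single map $f$. This proves the claim.

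\medskip
Give each edge of $Y$ length one. Let $Y_0$ be the set of points at distance less than $1/3$ from a vertex, and let $Y_1$ be the complement of the vertices. For $k=0,1$, let $\Omega_k\subset M$ be the image of the invariant open set $f^{-1}(Y_k)$. Let $\Omega_2$ be an open tubular neighborhood of the link $p^{-1}(L)$. These three open sets cover $M$.

For $k=0,1$, the image in $G$ of the fundamental group of a component of $\Omega_k$ is the stabilizer of a component of $f^{-1}(Y_k)$. This group preserves a component of $Y_k$. It therefore stabilizes a vertex or an edge of $Y$, and so it is virtually abelian. The components of $\Omega_2$ are solid tori. Thus the components of $\Omega_0$, $\Omega_1$ and $\Omega_2$ are amenable, and each point of $M$ lies in at most three of them. By Theorem~\ref{thm:vanishing}, $\|M\|=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
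(a) Suppose that $\|M\|>0$ and that every finite unbranched cover of $(M,\xi)$, including $(M,\xi)$ itself, is tight. Since $M$ is not $S^3$, the branched cover has degree greater than one. So Proposition~\ref{prop:sequence} gives a sequence $c_0,\Gamma_0,\dots,\Gamma_N,c_{N+1}$. For each connected finite cover $M'\to M$, the composition $M'\to S^3$ is a tight branched cover along $K$, and hence every $c_j$ is balanced for it. Proposition~\ref{prop:volume} now gives $\|M\|=0$, which is a contradiction.

(b) Let $M$ be a closed, oriented hyperbolic 3-manifold that fibers over the circle. Then $\|M\|>0$ by \cite{Gr}. Eliashberg and Thurston \cite{ET} showed that the foliation by fibers can be perturbed to a universally tight contact structure $\xi$. Every finite cover of $(M,\xi)$ is then tight. By (a), $(M,\xi)$ is not a contact branched cover along $K$.
\end{proof}

We end with two remarks on the statement of Theorem~\ref{thm:main}. First, the passage to a finite cover in part (a) cannot be omitted. If $K$ is the closure of a quasipositive braid, then its cyclic branched covers are Stein fillable \cite{HKP}, and so are tight. If $K$ is also a hyperbolic two-bridge knot, such as the positive twist knot $5_2$, then these covers are hyperbolic once the degree is large. Part (a) shows that they are virtually overtwisted.

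Second, the connectedness of $K$ enters through \eqref{eq:count}, which turns the injection \eqref{eq:injection} into a bijection. Points on different components of a link can have different numbers of preimages, so the argument does not decide whether a two-bridge link with two components can be universal.

\end{document}
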